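\documentclass[11pt]{scrartcl}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs,framed}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\E}{\mathbb{E}}
\allowdisplaybreaks

\begin{document}

\title{Harmonic Welfare and the Core of Indivisible Public Goods}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the selection of indivisible public goods under feasibility constraints when agents have additive utilities.
Fain, Munagala, and Shah (2018) proposed the \emph{$(\delta,\alpha)$-core}, which relaxes the core by a factor $1+\delta$ and an additive term $\alpha$, and left open how small $\alpha$ can be under matroid, packing, and matching constraints.
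We answer all three questions, using a continuous extension of the harmonic numbers from voting with mixed goods.
Under a matroid constraint or a knapsack constraint, the $(0,1)$-core is nonempty, which is optimal.
Under $K$ packing constraints with capacities $\Omega(\delta^{-2}\log K)$, we compute a $(\delta,1+\delta)$-core outcome in polynomial time, and show that capacities of this order are necessary.
For arbitrary capacities, the optimal additive term is $(1+o(1))K$.
Under matching constraints, the optimal additive term is $\Theta(1/\delta)$, so no constant suffices when $\delta=0$.
\end{abstract}

\section{Introduction}

In the allocation of \emph{indivisible public goods}, a group of agents chooses one set of goods that all of them then share.
The goods may be the members of a committee, the projects that a city funds, or the decisions taken on a list of issues \citep{CFS17}.
These applications differ in which sets can be chosen.
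Committees and lists of decisions are the bases of a \emph{matroid}, projects that draw on one or several budgets are subject to \emph{packing} constraints, and partnerships between pairs of institutions may have to form a \emph{matching}.

\citet{FMS18} proposed a version of the \emph{core} that applies to all such constraints.
A coalition may object to an outcome by naming any other feasible outcome, but its members' utilities for that outcome are multiplied by the coalition's share of the population.
Since the core can be empty, they introduced the \emph{$(\delta,\alpha)$-core}, where an objection must raise each member's utility by a factor $1+\delta$ plus $\alpha$ times the value of her favorite good.
They obtained $(0,2)$-core outcomes for matroids and $(\delta,8+6/\delta)$-core outcomes for matchings.
For $K$ packing constraints with capacities $\omega(\delta^{-2}\log K)$, they obtained an additive term that grows logarithmically with the instance.\footnote{Their bound is $\alpha=O(\delta^{-4}\log(\Gamma/\delta))$ with $\Gamma=\min(V_{\max},n,\rho)\cdot\log^*V_{\max}$, where $n$ is the number of agents, $V_{\max}$ is the largest attainable utility, and $\rho$ is the width of the constraints.}

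To our knowledge, these bounds have not been improved.
Later work has focused on a different core, which is defined for a single budget and scales a coalition's \emph{budget} instead of its utilities.
\citet{BGP26} recently proved that this budget-scaled core is nonempty in approval-based committee elections, and \citet{Sko26} extended their result, up to one good, to additive utilities and arbitrary costs.
These theorems do not cover general matroids, matchings, or several budgets.
Even for committees, an outcome in the budget-scaled core can lie outside the $(0,1)$-core (Example~\ref{ex:two-cores}).
Three questions of \citet{FMS18} therefore remain.
Is the $(0,1)$-core always nonempty for matroids?
Can $\alpha$ be made constant for packing constraints?
And is the $(0,1)$-core always nonempty for matchings?

\begin{table}[ht]
\centering\small
\begin{tabular}{llll}
\toprule
\textbf{Constraints} & \textbf{Previous $\alpha$} & \textbf{Our $\alpha$} & \textbf{Lower bound}\\
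\midrule
Matroid & $2$ & $1$ & $1^*$\\
Packing, large capacities & $O(\delta^{-4}\log(\Gamma/\delta))$ & $1+\delta$ & $1$\\
Packing, any capacities & -- & $\min\{2K,(\sqrt K+1)^2\}$ & $K$\\
Knapsack, any capacity & -- & $1$ & $1$\\
Matching & $8+6/\delta$ & -- & $\Omega(1/\delta)$\\
\bottomrule
\end{tabular}
\caption{Bounds on the additive term $\alpha$.
The guarantees in the first, third, and fourth rows hold with $\delta=0$.
The previous guarantees and the entry with an asterisk are due to \citet{FMS18}.}
\label{table:summary}
\end{table}

\subsection{Our Contributions}

Our starting point is the \emph{Generalized PAV} rule of \citet{LPABS24} for approval votes over a mix of divisible and indivisible goods.
They extend the harmonic numbers to real arguments through the digamma function, and prove that deleting a piece worth $a\le1$ from a bundle worth $u$ lowers an agent's score by at most $a/u$.
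Her losses from the different pieces thus add up to at most $1$, just as in the analysis of proportional approval voting by \citet{ABCEFW17}.
Lu et al.\ apply this inequality to pieces of cake.
We apply it to indivisible goods of fractional value.\footnote{\citet{MMS23} used a piecewise linear extension of the harmonic numbers to approximate the budget-scaled core under additive utilities.}

In Section~\ref{sec:matroids}, we show that this idea already answers the first question: for matroids, a $(0,1)$-core outcome exists, and a $(0,1+\eps)$-core outcome can be found in polynomial time.

In Section~\ref{sec:packing}, we consider packing constraints.
For large capacities, we answer the second question with a polynomial-time algorithm that achieves $\alpha=1+\delta$.
For arbitrary capacities, we extend the harmonic objective to fractional outcomes so that it is convex in all sparse directions while the inequality of Lu et al.\ is preserved.
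This gives a fair vertex in every polytope with sparse edges, and determines the optimal additive term for $K$ constraints up to a factor $1+o(1)$.
For a single constraint, as in participatory budgeting, we show that the optimal term is exactly $1$.

In Section~\ref{sec:matchings}, we answer the third question in the negative.
Even in bipartite graphs, the $(0,\alpha)$-core can be empty for every $\alpha$, and the tradeoff $\alpha=O(1/\delta)$ is optimal up to a constant factor.

Table~\ref{table:summary} compares our bounds with the earlier ones.

\section{Preliminaries}
\label{sec:prelim}

There is a set $N=\{1,\dots,n\}$ of agents, a set $G=\{1,\dots,m\}$ of goods, and a nonempty family of feasible subsets of $G$, called \emph{outcomes}.
Agent $i$ has utility $u_{ij}\in[0,1]$ for good $j$, normalized so that $\max_ju_{ij}=1$.
We say that she \emph{approves} a set of goods if she values these goods at $1$ and all others at $0$.
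For a vector $p$ indexed by goods and a set $T$, we write $p(T)=\sum_{j\in T}p_j$.
In particular, agent $i$'s utility for $T$ is $u_i(T)=\sum_{j\in T}u_{ij}$.
For $x\in[0,1]^m$, let $u_i(x)=\sum_ju_{ij}x_j$.
We abbreviate $W\cup\{j\}$ and $W\setminus\{j\}$ to $W+j$ and $W-j$, and denote by $\mathbf 1_W$ and $e_j$ the indicator vectors of $W$ and $\{j\}$.

Under a \emph{matroid constraint}, the outcomes are the bases of a matroid on $G$, given by an independence oracle.
Under $K\ge1$ \emph{packing constraints}, they are the sets $W$ with $A\mathbf 1_W\le b$, where $A=(a_{kj})\in[0,1]^{K\times m}$ and the numbers $b_k\ge0$ are the \emph{capacities}.
A single packing constraint is a \emph{knapsack constraint}.
Under \emph{matching constraints}, the goods are the edges of a graph and the outcomes are its matchings.
In algorithmic statements, all input numbers are rational.

\begin{definition}[\citealp{FMS18}]
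Let $\delta,\alpha\ge0$.
A nonempty coalition $S\subseteq N$ \emph{blocks} an outcome $W$ if there is an outcome $T$ such that
\[
\frac{|S|}{n}\cdot u_i(T)\ge(1+\delta)\cdot u_i(W)+\alpha\qquad\text{for all }i\in S,
\]
with at least one inequality strict.
The \emph{$(\delta,\alpha)$-core} consists of the outcomes that no coalition blocks.
\end{definition}

The $(\delta,\alpha)$-core can only grow as $\delta$ or $\alpha$ increases.
It is also closed under Pareto improvements, so it contains a Pareto optimal outcome whenever it is nonempty.
All of our positive results use the following standard certificate, which also underlies the arguments of \citet{FMS18}.

\begin{lemma}
\label{lem:certificate}
Let $\alpha>0$ and $\delta\ge0$.
If an outcome $W$ satisfies
$\frac1n\sum_{i\in N}\frac{u_i(T)}{u_i(W)+\alpha}\le1+\delta$
for every outcome $T$, then $W$ is in the $(\delta,(1+\delta)\alpha)$-core.
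\end{lemma}

\begin{proof}
If $S$ blocks $W$ using $T$, then each member of $S$ contributes at least $(1+\delta)n/|S|$ to the sum, and some member contributes more.
The sum then exceeds $(1+\delta)n$.
\end{proof}

The first example below shows that $\alpha<1$ is impossible even for committees.
The second separates the two notions of the core.

\begin{example}
\label{ex:one}
Let the agents approve pairwise disjoint sets of $n-1$ goods each, and suppose that $n-1$ goods can be chosen.
Every outcome leaves some agent with utility $0$, and she blocks it alone if $\alpha<(n-1)/n$, whatever the value of $\delta$.
The constraint can be viewed as a matroid, or as a knapsack whose capacity grows with $n$.
\end{example}

\begin{example}
\label{ex:two-cores}
There are $11$ agents, and any four of the goods $g_1,\dots,g_4,g'_1,\dots,g'_4$ can be chosen.
For each $k\le4$, two agents approve $g_k$ and the three goods $g'_j$ with $j\ne k$.
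The last three agents approve $W=\{g_1,\dots,g_4\}$.
In the budget-scaled core, a coalition $S$ may propose at most $4|S|/11$ goods, and all of its members must strictly gain.
Only the first eight agents can gain over $W$, and they can afford at most two goods.
An objection would thus need six of them to approve the same two goods, whereas at most four do.
Hence $W$ is in the budget-scaled core.
It is not in the $(0,1)$-core, because the eight agents can propose $\{g'_1,\dots,g'_4\}$ and $\frac8{11}\cdot3>1+1$.
\end{example}

\section{Harmonic Welfare and Matroid Constraints}
\label{sec:matroids}

For real $z\ge0$, let
\[
H(z)=\int_0^1\frac{1-t^z}{1-t}\dd t.
\]
This is Euler's integral for the digamma extension of the harmonic numbers used by \citet{LPABS24}.
For $a\in[0,1]$, the function $t\mapsto t^a$ is concave, so the slope of its chord over $[t,1]$ lies between its derivatives at the two endpoints:
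\begin{equation}
\label{eq:chord}
a\le\frac{1-t^a}{1-t}\le a\,t^{a-1}\qquad\text{for all }t\in(0,1).
\end{equation}
The upper bound in the next lemma is due to Lu et al.
We derive it from \eqref{eq:chord} because this form of the argument will extend to fractional outcomes.

\begin{lemma}
\label{lem:growth}
For $z\ge0$ and $a\in(0,1]$, the increment $H(z+a)-H(z)$ is nonincreasing in $z$, and
\[
\frac a{z+1}\le H(z+a)-H(z)\le\frac a{z+a}.
\]
\end{lemma}

\begin{proof}
The increment equals $\int_0^1t^z\cdot\frac{1-t^a}{1-t}\dd t$, which is nonincreasing in $z$.
By \eqref{eq:chord}, it lies between $a\int_0^1t^z\dd t$ and $a\int_0^1t^{z+a-1}\dd t$.
\end{proof}

The \emph{harmonic welfare} of a set $W\subseteq G$ is $F(W)=\frac1n\sum_{i\in N}H(u_i(W))$.
By Lemma~\ref{lem:growth}, $F$ is monotone and submodular, and $0\le F\le m$.
With the convention $0/0=0$, define
\[
p^W_j=\frac1n\sum_{i\in N}\frac{u_{ij}}{u_i(W)+1}\quad(j\in G),
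\qquad
q^W_j=\frac1n\sum_{i\in N}\frac{u_{ij}}{u_i(W)}\quad(j\in W).
\]
Lemma~\ref{lem:growth} and these definitions give
\begin{align}
F(W+j)-F(W)&\ge p^W_j\quad\text{for }j\notin W,\label{eq:add}\\
F(W)-F(W-j)&\le q^W_j\quad\text{for }j\in W,\label{eq:remove}\\
q^W(W)\le1\quad\text{and}\quad p^W_j&\le q^W_j\quad\text{for }j\in W.\label{eq:total}
\end{align}
For $\alpha=1$, the condition in Lemma~\ref{lem:certificate} reads $p^W(T)\le1+\delta$.

Our first result uses local search over swaps, as in the work of \citet{AEHLSS18} and \citet{FMS18}.
The improvement over the latter comes from replacing their objective $\sum_i\ln(1+u_i(W))$ by $F$.

\begin{theorem}
\label{thm:matroid}
Under a matroid constraint, the $(0,1)$-core is nonempty.
For every $\eps>0$, a $(0,1+\eps)$-core outcome can be computed in time polynomial in the input size and $1/\eps$.
\end{theorem}

\begin{proof}
Fix $\eta\ge0$ and start from any basis $W$.
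As long as there are $j\in W$ and $k\notin W$ such that $W-j+k$ is a basis and $p^W_k>q^W_j+\eta$, replace $W$ by $W-j+k$.
By submodularity, \eqref{eq:add}, and \eqref{eq:remove},
\[
F(W-j+k)-F(W)\ge\bigl(F(W+k)-F(W)\bigr)-\bigl(F(W)-F(W-j)\bigr)>\eta.
\]
The process therefore stops, and if $\eta>0$ it does so within $m/\eta$ swaps.

Let $W$ be the final basis and $T$ any basis.
By the exchange theorem of \citet{Bru69}, there is a bijection $\phi\colon W\setminus T\to T\setminus W$ such that $W-j+\phi(j)$ is a basis for every $j\in W\setminus T$.
The stopping condition and \eqref{eq:total} yield
\[
p^W(T)\le q^W(W\cap T)+q^W(W\setminus T)+m\eta\le1+m\eta.
\]
By Lemma~\ref{lem:certificate}, $W$ is in the $(m\eta,1+m\eta)$-core.
Taking $\eta=0$ proves the first claim.
Taking $\eta=\eps/(m(m+1))$ proves the second, since then $m\eta\cdot(u_i(W)+1)\le\eps$ for all $i$.
\end{proof}

\section{Packing Constraints}
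\label{sec:packing}

Under packing constraints, maximizing $F$ over the outcomes is no longer enough.
A good that exhausts the budget and is approved by all agents but one may be preferred to many cheap goods approved by the remaining agent, who then blocks by a large margin.
We give two remedies, one for large capacities and one for arbitrary capacities.

\subsection{Large Capacities}

When capacities are large, we replace the constraints by prices that rise steeply with the load.
Such prices are standard in algorithms for fractional packing \citep{PST95}, and \citet{Sko26} subtracts a linear cost from a harmonic objective in the case of one budget.

\begin{theorem}
\label{thm:large}
Let $\delta\in(0,1]$.
Under $K$ packing constraints with $b_k\ge500\,\delta^{-2}\ln(3K)$ for all $k$, a $(\delta,1+\delta)$-core outcome can be computed deterministically in time polynomial in the input size and $1/\delta$.
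\end{theorem}

Let $\eps=\delta/10$, and let $L$ be an integer between $(2/\eps)\ln(3K)$ and $(2.5/\eps)\ln(3K)$.
Then $b_k\ge2L/\eps$ for all $k$.
Let $\lambda(z)=2\bigl(\frac{1+z}2\bigr)^L$.
For any set $W\subseteq G$, define the \emph{load} of constraint $k$ and the \emph{price} of good $j$ by
\[
z^W_k=\sum_{j\in W}\frac{a_{kj}}{b_k}
\qquad\text{and}\qquad
\pi^W_j=\sum_{k=1}^K\lambda(z^W_k)\cdot\frac{a_{kj}}{b_k}.
\]

\begin{framed}
\noindent\textbf{Priced Harmonic Search}

\medskip\noindent
\emph{Step 1:} Let $W=\emptyset$.

\medskip\noindent
\emph{Step 2:} If some $j\notin W$ has $p^W_j>(1+\eps)\pi^W_j+\eps/m$, add it to $W$ and repeat Step~2.

\medskip\noindent
\emph{Step 3:} If some $j\in W$ has $q^W_j<(1-\eps)\pi^W_j-\eps/m$, remove it from $W$ and go to Step~2.
Otherwise, output $W$.
\end{framed}

\begin{proof}[Proof of Theorem~\ref{thm:large}]
We verify termination, feasibility, and fairness in turn.

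\emph{Termination.}
Let $\Psi(W)=\sum_k\int_0^{z^W_k}\lambda(z)\dd z$.
Adding or removing a good changes each load by at most $\eps/(2L)$.
Over such a change, $\lambda$ is multiplied by a factor between $(1-\frac\eps{2L})^L\ge1-\eps$ and $(1+\frac\eps{2L})^L\le1+\eps$.
Hence adding $j$ raises $\Psi$ by at most $(1+\eps)\pi^W_j$, and removing $j$ lowers it by at least $(1-\eps)\pi^W_j$.
By \eqref{eq:add} and \eqref{eq:remove}, every update raises $F-\Psi$ by more than $\eps/m$.
As $F-\Psi$ starts at $0$ and never exceeds $m$, there are at most $m^2/\eps$ updates.
All numbers that the algorithm compares are rational and have polynomial length.

\emph{Feasibility.}
Let $W$ be the output, and drop the superscript $W$.
Summing the stopping condition of Step~3 over $j\in W$ and using \eqref{eq:total}, we get
\begin{equation}
\label{eq:spending}
\sum_k\lambda(z_k)z_k=\pi(W)\le\frac{1+\eps}{1-\eps}<2.
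\end{equation}
Since $\lambda(z)z\ge2$ for $z\ge1$, all loads are below $1$.

\emph{Fairness.}
Let $T$ be an outcome.
Its loads are at most $1$, so
\[
\pi(T\setminus W)-\pi(W\setminus T)=\pi(T)-\pi(W)\le\sum_k\lambda(z_k)(1-z_k).
\]
If $1-z_k\le\eps$, then $1-z_k\le\eps z_k/(1-\eps)$.
By \eqref{eq:spending}, the terms with such $k$ add up to at most $2\eps/(1-\eps)\le3\eps$.
If instead $y=1-z_k>\eps$, then the $k$-th term is
\[
2y(1-y/2)^L\le2ye^{-Ly/2}\le2\eps e^{-L\eps/2}\le\eps/K,
\]
where we used that $ye^{-Ly/2}$ decreases for $y\ge2/L$ and that $\eps\ge2/L$.
Thus $\pi(T\setminus W)\le\pi(W\setminus T)+4\eps$.
The two stopping conditions now give
\begin{align*}
p(T\setminus W)
&\le(1+\eps)\bigl(\pi(W\setminus T)+4\eps\bigr)+\eps\,|T\setminus W|/m\\
&\le q(W\setminus T)+2\eps\,\pi(W\setminus T)+4\eps(1+\eps)+\eps\\
&\le q(W\setminus T)+10\eps,
\end{align*}
where the last step uses \eqref{eq:spending} and $\eps\le1/10$.
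By \eqref{eq:total}, $p(T)\le q(W)+10\eps\le1+\delta$, and Lemma~\ref{lem:certificate} applies.
\end{proof}

By Example~\ref{ex:one}, the additive term cannot be lowered below $1$.
The capacity requirement is also optimal up to a constant factor: we show in Appendix~\ref{app:tightness} that with a smaller constant in place of $500$, even the $(\delta,\sqrt K)$-core can be empty.

\subsection{Arbitrary Capacities}

With no assumption on the capacities, the additive term must grow with the number of constraints.
The following construction is a variant of the independent set example of \citet{FMS18}.

\begin{proposition}
\label{prop:K-lower}
For all $K\ge1$, $\delta\ge0$, and $0\le\alpha<K$, there is an instance with $K$ packing constraints whose $(\delta,\alpha)$-core is empty.
\end{proposition}

\begin{proof}
Choose $n$ so that $K(n-1)/n>\alpha$.
The first $n-1$ agents approve $K$ large goods, and the last agent approves $nK$ small goods.
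Constraint $k$ has capacity $1$, coefficient $1$ on the $k$-th large good, coefficient $0$ on the other large goods, and coefficient $1/(nK)$ on each small good.
The set of all large goods and the set of all small goods are feasible, but no outcome contains goods of both kinds.
The first $n-1$ agents block any outcome without a large good, and the last agent blocks any outcome without a small good.
\end{proof}

This bound is asymptotically attained, with no multiplicative loss.

\begin{theorem}
\label{thm:K}
Under any $K$ packing constraints, the $(0,\alpha)$-core is nonempty for $\alpha=\min\{2K,(\sqrt K+1)^2\}$.
\end{theorem}

The plan is to find a fair fractional outcome with few fractional coordinates, and to round these down.
Maximizing a concave function such as $\sum_i\ln u_i(x)$ would give fairness, but it may leave as many fractional coordinates as there are agents.
We need an objective with a similar gradient that is \emph{convex} in sufficiently many directions.

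Fix real numbers $d\ge1$ and $\tau\in(0,1)$.
For $x\in[0,1]^m$, let
\[
h_{ij}=1-x_j+x_jt^{u_{ij}},\qquad
Z_i(x,t)=\prod_{j\in G}h_{ij}^{1/d},\qquad
\Phi(x)=\frac1n\sum_{i\in N}\int_\tau^1\frac{1-Z_i(x,t)}{1-t}\dd t.
\]
The cutoff $\tau$ only serves to make $\Phi$ smooth.
Without it, $\Phi(\mathbf 1_W)$ would equal $\frac1n\sum_iH(u_i(W)/d)$.
For $d=1$, the product $Z_i$ is a familiar pessimistic estimator, whose concavity under swaps is used in pipage rounding \citep{AS04,HO14}.
The exponent $1/d$ extends this property to larger exchanges.

Let $s_{ij}=(1-t^{u_{ij}})/h_{ij}$.
Since $h_{ij}\ge\tau$, we have $0\le s_{ij}\le(1-t)/\tau$, so the integrands below are bounded and we may differentiate under the integral sign.
Writing $\partial_j$ for $\partial/\partial x_j$, we have $\partial_jZ_i=-s_{ij}Z_i/d$ and $\partial_js_{ij}=s_{ij}^2$.
Therefore
\begin{equation}
\label{eq:derivatives}
\partial_j\Phi(x)=\frac1{nd}\sum_{i\in N}\int_\tau^1\frac{s_{ij}Z_i}{1-t}\dd t
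\qquad\text{and}\qquad
\nabla^2\Phi(x)=\frac{dD-M}{d^2},
\end{equation}
where $M$ is the positive semidefinite matrix with entries
\[
M_{jk}=\frac1n\sum_{i\in N}\int_\tau^1\frac{s_{ij}s_{ik}Z_i}{1-t}\dd t,
\]
and $D$ is its diagonal part.
The next lemma is the fractional counterpart of \eqref{eq:add}--\eqref{eq:total}.

\begin{lemma}
\label{lem:first-order}
If $x$ maximizes $\Phi$ over a polytope $P\subseteq[0,1]^m$, then
\[
\frac1n\sum_{i\in N}\frac{u_i(y)}{u_i(x)+d}\le\frac1{1-\tau}\qquad\text{for all }y\in P.
\]
\end{lemma}

\begin{proof}
The weighted AM--GM inequality gives $h_{ij}\ge t^{u_{ij}x_j}$, so $Z_i\ge t^{u_i(x)/d}$.
Since $h_{ij}\le1$, the lower bound in \eqref{eq:chord} gives $s_{ij}/(1-t)\ge u_{ij}$.
Hence
\begin{equation}
\label{eq:gradient-lower}
\partial_j\Phi(x)\ge\frac1{nd}\sum_{i\in N}u_{ij}\int_\tau^1t^{u_i(x)/d}\dd t
\ge\frac{1-\tau}n\sum_{i\in N}\frac{u_{ij}}{u_i(x)+d}.
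\end{equation}
The upper bound in \eqref{eq:chord} gives
\[
\frac1d\sum_{j\in G}\frac{x_js_{ij}Z_i}{1-t}
\le\frac{Z_i}d\sum_{j\in G}\frac{x_ju_{ij}t^{u_{ij}-1}}{h_{ij}}
=\frac{\partial Z_i}{\partial t}.
\]
The integral of the right-hand side over $[\tau,1]$ is at most $Z_i(x,1)=1$, so $\nabla\Phi(x)\cdot x\le1$.
Since $x$ is a maximizer and $P$ is convex, $\nabla\Phi(x)\cdot y\le\nabla\Phi(x)\cdot x\le1$.
Together with \eqref{eq:gradient-lower} and $y\ge0$, this proves the lemma.
\end{proof}

Call a vector a \emph{$d$-exchange} if it has at most $d$ positive entries and at most $d$ negative entries.
Call a nonempty polytope $P\subseteq[0,1]^m$ a \emph{$d$-exchange polytope} if each of its edges is parallel to a $d$-exchange.

\begin{lemma}
\label{lem:vertex}
The function $\Phi$ is convex along every $d$-exchange.
Consequently, its maximum over a $d$-exchange polytope is attained at a vertex.
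\end{lemma}

\begin{proof}
Let $v$ be a $d$-exchange.
Write $\sum_js_{ij}v_j=\sigma_+-\sigma_-$, where $\sigma_+,\sigma_-\ge0$ collect the terms with $v_j>0$ and $v_j<0$, respectively.
By the Cauchy--Schwarz inequality,
\[
(\sigma_+-\sigma_-)^2\le\sigma_+^2+\sigma_-^2\le d\sum_js_{ij}^2v_j^2.
\]
Thus $v^\top Mv\le d\,v^\top Dv$, and convexity follows from \eqref{eq:derivatives}.

The second claim is a standard consequence.
Choose a maximizer $x$ whose smallest containing face has minimum dimension.
If this face is not a vertex, let $v$ be the direction of one of its edges.
The line through $x$ in direction $v$ meets the face in a segment whose endpoints lie in faces of smaller dimension.
By convexity, one of the endpoints is also a maximizer, a contradiction.
\end{proof}

A polytope has finitely many vertices, so the same vertex maximizes $\Phi$ for a sequence of values of $\tau$ tending to $0$.
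The two lemmas thus yield the following statement, which is not specific to packing constraints.

\begin{corollary}
\label{cor:vertex}
Every $d$-exchange polytope $P$ has a vertex $x$ with $\frac1n\sum_{i\in N}\frac{u_i(y)}{u_i(x)+d}\le1$ for all $y\in P$.
\end{corollary}

This corollary will give the bound $2K$.
For the other bound, we use a smaller $d$ and tolerate slightly more fractional coordinates.
A similar trade between the dimension of a subspace and the quality of rounding appears in the sub-isotropic rounding of \citet{Ban19}.

\begin{proof}[Proof of Theorem~\ref{thm:K}]
Since subsets of outcomes are outcomes, we may delete all goods that no agent values.
Let $P=\{x\in[0,1]^m: Ax\le b\}$.
For $x\in P$, let $Q(x)=\{j:0<x_j<1\}$ and $W(x)=\{j:x_j=1\}$.
Then $W(x)$ is an outcome, and
\begin{equation}
\label{eq:round-down}
u_i(x)\le u_i(W(x))+|Q(x)|\qquad\text{for all }i\in N.
\end{equation}

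\emph{The bound $2K$.}
The smallest face of $P$ containing $x$ is parallel to the space of vectors $v$ that are supported on $Q(x)$ and orthogonal to all rows of $A$ that are tight at $x$.
Its dimension is at least $|Q(x)|-K$.
Hence $|Q(x)|\le K$ at a vertex, and $|Q(x)|\le K+1$ in the relative interior of an edge.
Suppose that the direction $v$ of an edge has $K+1$ nonzero entries of the same sign.
As $A$ is nonnegative, every tight row then vanishes on the support of $v$, so the face has dimension $K+1\ge2$, a contradiction.
Thus $P$ is a $K$-exchange polytope.
The vertex $x$ given by Corollary~\ref{cor:vertex} with $d=K$ satisfies $u_i(x)+d\le u_i(W(x))+2K$ by \eqref{eq:round-down}.
By Lemma~\ref{lem:certificate}, $W(x)$ is in the $(0,2K)$-core.

\emph{The bound $(\sqrt K+1)^2$.}
Let $d=\sqrt K+1$, let $x$ maximize $\Phi$ over $P$, and let $Q=Q(x)$.
We claim that $|Q|\le K+\sqrt K$, and may assume $|Q|>K$.
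Restrict $M$ and $D$ to the rows and columns in $Q$.
The diagonal of $D$ is positive because every good is valued by some agent.
The vectors $v$ supported on $Q$ with $Av=0$ form a space of dimension at least $|Q|-K$.
For each of them, $x\pm\eta v\in P$ for small $\eta>0$, so the second derivative of $\Phi$ at $x$ in direction $v$ is nonpositive.
By \eqref{eq:derivatives}, this means that $v^\top Mv\ge d\,v^\top Dv$.
By the Courant--Fischer theorem, $D^{-1/2}MD^{-1/2}$ has at least $|Q|-K$ eigenvalues that are at least $d$.
This matrix is positive semidefinite and has trace $|Q|$.
Hence $d(|Q|-K)\le|Q|$, that is,
\[
|Q|\le\frac{Kd}{d-1}=K+\sqrt K.
\]
Now \eqref{eq:round-down} gives $u_i(x)+d\le u_i(W(x))+(\sqrt K+1)^2$, and Lemma~\ref{lem:first-order} gives
\[
\frac1n\sum_{i\in N}\frac{u_i(T)}{u_i(W(x))+(\sqrt K+1)^2}\le\frac1{1-\tau}
\]
for every outcome $T$.
Some outcome occurs as $W(x)$ for a sequence of values of $\tau$ tending to $0$.
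By Lemma~\ref{lem:certificate}, this outcome is in the $(0,(\sqrt K+1)^2)$-core.
\end{proof}

\subsection{A Single Constraint}

For $K=1$, the results above place the optimal additive term between $1$ and $2$.
We close this gap.

\begin{theorem}
\label{thm:knapsack}
Under a knapsack constraint, the $(0,1)$-core is nonempty.
\end{theorem}

As before, we drop the fractional good from a maximizer of $\Phi$, but we now spend the released budget greedily.
The greedy completion cannot beat the maximizer, and this comparison pays for the dropped good.

\begin{proof}
Write the constraint as $c(W)\le B$.
We may assume that all costs are positive, since adding a sufficiently small $\eta>0$ to every cost and $m\eta$ to $B$ does not change the outcomes.
We may also assume that $G$ is infeasible, as otherwise $G$ is in the core.

Take $d=1$ and $\tau=0$ in the definition of $\Phi$.
If $X$ contains each good $j$ independently with probability $x_j$, then $Z_i(x,t)=\E[t^{u_i(X)}]$.
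Thus $\Phi(x)=\E[F(X)]$ is the multilinear extension of $F$ \citep{CCPV11}.
It is a polynomial, and it is convex along $1$-exchanges as a limit of such functions, so Lemma~\ref{lem:vertex} remains valid.
We have seen that $P=\{x\in[0,1]^m:c\cdot x\le B\}$ is a $1$-exchange polytope whose vertices have at most one fractional coordinate.
Hence $\Phi$ has a maximizer over $P$ of the form
\[
x=\mathbf 1_V+\theta e_g,\qquad\text{where }g\notin V\text{ and }0\le\theta<1.
\]

Start with $W=V$, and repeatedly pick a good $f\notin W$ that maximizes $(F(W+f)-F(W))/c_f$.
Add it to $W$ if it fits, and stop otherwise.
From now on, $W$ is the final outcome and $f$ is the good that did not fit.
For $j\in W\setminus V$, let $\Delta_j$ be the increase in $F$ when $j$ was added.
For $j\notin W$, let $\Delta_j=F(W+j)-F(W)$.
By \eqref{eq:add}, and because utilities only grow during the process, $p^W_j\le\Delta_j$ for all $j\notin V$.

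Let $\mu=\Delta_f/c_f$.
The greedy choice and submodularity give $\Delta_j\ge\mu c_j$ for $j\in W\setminus V$ and $\Delta_j\le\mu c_j$ for $j\notin W$.
Let $\sigma=\sum_{j\in W\setminus V}(\Delta_j-\mu c_j)\ge0$.
Then every outcome $T$ satisfies
\begin{equation}
\label{eq:outside}
p^W(T\setminus V)\le\sigma+\mu\,c(T\setminus V)\le\sigma+\mu(B-c(V))+\mu\,c(V\setminus T).
\end{equation}
The point $y=\mathbf 1_W+\frac{B-c(W)}{c_f}e_f$ lies in $P$, and $\Phi(y)=F(V)+\sigma+\mu(B-c(V))$.
As $\Phi(y)\le\Phi(x)=F(V)+\theta\,\partial_g\Phi(x)$, we obtain
\begin{equation}
\label{eq:compare}
\sigma+\mu(B-c(V))\le\theta\,\partial_g\Phi(x).
\end{equation}

Next, we show that
\begin{equation}
\label{eq:inside}
\mu c_j\le\partial_j\Phi(x)\qquad\text{for all }j\in V.
\end{equation}
Some good $k\notin V$ has $\partial_k\Phi(x)\ge\mu c_k$.
Indeed, if $\theta>0$, then $k=g$ works by \eqref{eq:compare}, because $\theta c_g\le B-c(V)$.
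If $\theta=0$, then $k=f$ works by submodularity.
For $j\in V$, a small step from $x$ in the direction $e_k/c_k-e_j/c_j$ stays in $P$.
Since $x$ is a maximizer, $\partial_j\Phi(x)/c_j\ge\partial_k\Phi(x)/c_k\ge\mu$, as required.

Finally, let $X$ equal $V+g$ with probability $\theta$ and $V$ otherwise.
Let $r_j=\E[q^X_j]$, where we set $q^X_j=0$ for $j\notin X$.
By \eqref{eq:total}, $r(V)+r_g\le1$.
By \eqref{eq:remove},
\[
\theta\,\partial_g\Phi(x)=\theta\bigl(F(V+g)-F(V)\bigr)\le r_g,
\qquad
\partial_j\Phi(x)=\E[F(X)-F(X-j)]\le r_j\quad(j\in V).
\]
Combining these bounds with \eqref{eq:outside}--\eqref{eq:inside} gives $p^W(T\setminus V)\le r_g+r(V\setminus T)$.
Moreover, $u_i(X)\le u_i(W)+1$ always holds, so $p^W_j\le r_j$ for $j\in V$.
Therefore
\[
p^W(T)\le r(V\cap T)+r_g+r(V\setminus T)\le1,
\]
and $W$ is in the $(0,1)$-core by Lemma~\ref{lem:certificate}.
\end{proof}

\section{Matching Constraints}
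\label{sec:matchings}

The edges of a matching polytope correspond to alternating paths and cycles, which can be arbitrarily long, so Corollary~\ref{cor:vertex} gives no constant bound.
We show that no such bound exists.

\begin{theorem}
\label{thm:matching}
For every positive integer $\alpha$, there is an instance with matching constraints in a bipartite graph whose $(\delta,\alpha)$-core is empty for $\delta=1/(51200\,\alpha)$.
\end{theorem}

In our instance, a small red group and a large blue group compete for long cycles and for many stars, which act as money.
Most cycles must go to the blue group.
Each cycle also has a local agent who likes its red edges.
Giving her some of these edges wastes an edge of the cycle, so she has to be paid in money instead.
If she is paid well, money is lost.
If she is paid poorly, she joins the red group and increases its share.
In each case, she costs the two groups more than her own share is worth.

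\begin{proof}
Let $\ell=320\alpha$, so that $\delta=1/(160\ell)$.
The graph is the disjoint union of:
\begin{itemize}
\item $\ell$ cycles of length $2\ell$, whose edges are alternately red and blue;
\item $48\alpha\ell^2$ stars, each with one red edge, one blue edge, and $\ell$ further edges labeled $1,\dots,\ell$.
\end{itemize}
There are $n=8\ell^2$ agents, and all utilities not listed below are $0$.
\begin{itemize}
\item There are $n/20$ \emph{red} agents, who value red cycle edges at $1$ and red star edges at $1/(16\alpha)$.
\item There are $\ell$ \emph{local} agents.
Local agent $k$ approves the red edges of cycle $k$ and all star edges labeled $k$.
\item The remaining $19n/20-\ell$ agents are \emph{blue}.
They value blue cycle edges at $1$ and blue star edges at $1/(16\alpha)$.
\end{itemize}
The red edges form a matching worth $\ell^2+3\ell^2=n/2$ to each red agent, and the same holds for blue.

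Suppose that a matching $W$ is in the $(\delta,\alpha)$-core.
Let $U_R$ and $U_B$ be its values to a red agent and to a blue agent, and let $s_k$ be the number of its edges labeled $k$.
Call a cycle \emph{deficient} if $W$ contains fewer than $\ell$ of its edges, and let $z$ be the number of deficient cycles.
In any other cycle, $W$ contains all red edges or all blue edges, and we call the cycle \emph{red} or \emph{blue} accordingly.
Since $W$ contains at most one edge of each star,
\begin{equation}
\label{eq:supply}
U_R+U_B\le4\ell^2-z-\frac1{16\alpha}\sum_{k=1}^\ell s_k.
\end{equation}
In particular, $\delta U_R$ and $\delta U_B$ are at most $4\delta\ell^2=8\alpha$.

If cycle $k$ is blue, then local agent $k$ has utility $s_k$.
She does not block using all edges labeled $k$, so $6\alpha=48\alpha\ell^2/n\le(1+\delta)s_k+\alpha$.
As $\delta\le1/4$, this gives $s_k\ge4\alpha$.
Call local agent $k$ \emph{poor} if cycle $k$ is blue and $s_k<12\alpha$, and let $\nu$ be the number of poor agents.

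Consider the coalition of all red and all poor agents, and let it propose all red edges.
The scaled utility of a poor agent $k$ is at least $\ell/20=16\alpha>(1+\delta)s_k+\alpha$.
Since the coalition does not block and the red agents are identical,
\begin{equation}
\label{eq:red}
\frac{\ell^2}5+\frac\nu2=\frac{n/20+\nu}n\cdot\frac n2\le(1+\delta)U_R+\alpha\le U_R+9\alpha.
\end{equation}
Likewise, the blue agents do not block using all blue edges, so
\begin{equation}
\label{eq:blue}
\frac{19\ell^2}5-\frac\ell2\le U_B+9\alpha.
\end{equation}
Adding \eqref{eq:red} and \eqref{eq:blue} and applying \eqref{eq:supply}, we get
\begin{equation}
\label{eq:waste}
z+\frac1{16\alpha}\sum_{k=1}^\ell s_k+\frac\nu2\le\frac\ell2+18\alpha=178\alpha.
\end{equation}

On the other hand, \eqref{eq:supply} and \eqref{eq:blue} give $U_R\le\ell^2/5+\ell/2+9\alpha\le\ell^2/4$.
Each red cycle contributes $\ell$ to $U_R$, so at least $3\ell/4=240\alpha$ cycles are not red.
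Each of these contributes at least $3/4$ to the left-hand side of \eqref{eq:waste}:
\begin{itemize}
\item a deficient cycle contributes $1$ through $z$;
\item a blue cycle $k$ whose local agent is not poor contributes $s_k/(16\alpha)\ge3/4$;
\item a blue cycle $k$ whose local agent is poor contributes $s_k/(16\alpha)+1/2\ge3/4$.
\end{itemize}
The left-hand side of \eqref{eq:waste} is therefore at least $180\alpha$, a contradiction.
\end{proof}

\citet[Theorem~2]{FMS18} proved that under matching constraints, the $(\delta,8+6/\delta)$-core is nonempty for every $\delta\in(0,1]$.
Together with Theorem~\ref{thm:matching}, this determines the tradeoff between the two parameters.

\begin{corollary}
Under matching constraints, the optimal additive term is $\Theta(1/\delta)$ as $\delta\to0$.
For every $\alpha\ge0$, the $(0,\alpha)$-core can be empty.
\end{corollary}

\section{Conclusion}

We have used the harmonic objective from voting with mixed goods to answer three questions of \citet{FMS18} on the core of indivisible public goods.
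The optimal additive term is exactly $1$ for a matroid or a knapsack, at most $1+\delta$ for packing constraints with large capacities, $(1+o(1))K$ for $K$ arbitrary packing constraints, and $\Theta(1/\delta)$ for matchings.

Some finer questions remain.
For $K\ge2$, we do not know whether the lower bound $K$ is exact, and our constant for matchings is far from that of the upper bound.
The proofs of Theorems~\ref{thm:K} and~\ref{thm:knapsack} use a global maximizer of $\Phi$, and it would be useful to match these guarantees in polynomial time.
Finally, one could try to combine our fractional extension with the harmonic entropy of \citet{BGP26} in order to approximate the budget-scaled core when there are several budgets.

\begin{thebibliography}{99}

\bibitem[Ageev and Sviridenko(2004)]{AS04}
A.~A. Ageev and M.~I. Sviridenko.
Pipage rounding: A new method of constructing algorithms with proven performance guarantee.
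\emph{Journal of Combinatorial Optimization}, 8(3):307--328, 2004.

\bibitem[Aziz et~al.(2017)]{ABCEFW17}
H.~Aziz, M.~Brill, V.~Conitzer, E.~Elkind, R.~Freeman, and T.~Walsh.
Justified representation in approval-based committee voting.
\emph{Social Choice and Welfare}, 48(2):461--485, 2017.

\bibitem[Aziz et~al.(2018)]{AEHLSS18}
H.~Aziz, E.~Elkind, S.~Huang, M.~Lackner, L.~S\'anchez-Fern\'andez, and P.~Skowron.
On the complexity of extended and proportional justified representation.
In \emph{Proceedings of AAAI}, pages 902--909, 2018.

\bibitem[Bansal(2019)]{Ban19}
N.~Bansal.
On a generalization of iterated and randomized rounding.
In \emph{Proceedings of STOC}, 2019. arXiv:1811.01597.

\bibitem[Becker et~al.(2026)]{BGP26}
P.~Becker, M.~Greger, and D.~Peters.
Existence of the core in approval-based committee elections.
arXiv:2609.11912, 2026.

\bibitem[Brualdi(1969)]{Bru69}
R.~A. Brualdi.
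Comments on bases in dependence structures.
\emph{Bulletin of the Australian Mathematical Society}, 1(2):161--167, 1969.

\bibitem[Calinescu et~al.(2011)]{CCPV11}
G.~Calinescu, C.~Chekuri, M.~P\'al, and J.~Vondr\'ak.
Maximizing a monotone submodular function subject to a matroid constraint.
\emph{SIAM Journal on Computing}, 40(6):1740--1766, 2011.

\bibitem[Conitzer et~al.(2017)]{CFS17}
V.~Conitzer, R.~Freeman, and N.~Shah.
Fair public decision making.
In \emph{Proceedings of EC}, 2017.

\bibitem[Cover and Thomas(2006)]{CT06}
T.~M. Cover and J.~A. Thomas.
\emph{Elements of Information Theory}.
Wiley, second edition, 2006.

\bibitem[Fain et~al.(2018)]{FMS18}
B.~Fain, K.~Munagala, and N.~Shah.
Fair allocation of indivisible public goods.
In \emph{Proceedings of EC}, 2018. arXiv:1805.03164.

\bibitem[Harvey and Olver(2014)]{HO14}
N.~J.~A. Harvey and N.~Olver.
Pipage rounding, pessimistic estimators and matrix concentration.
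In \emph{Proceedings of SODA}, 2014. arXiv:1307.2274.

\bibitem[Lu et~al.(2024)]{LPABS24}
X.~Lu, J.~Peters, H.~Aziz, X.~Bei, and W.~Suksompong.
Approval-based voting with mixed goods.
\emph{Social Choice and Welfare}, 62, 2024. First posted on arXiv in November 2022.

\bibitem[Mavrov et~al.(2023)]{MMS23}
I.-A. Mavrov, K.~Munagala, and Y.~Shen.
Fair multiwinner elections with allocation constraints.
In \emph{Proceedings of EC}, 2023.

\bibitem[Plotkin et~al.(1995)]{PST95}
S.~A. Plotkin, D.~B. Shmoys, and \'E.~Tardos.
Fast approximation algorithms for fractional packing and covering problems.
\emph{Mathematics of Operations Research}, 20(2):257--301, 1995.

\bibitem[Skowron(2026)]{Sko26}
P.~Skowron.
Core up-to-one for participatory budgeting with additive utilities.
arXiv:2609.15928, 2026.

\end{thebibliography}

\appendix

\section{Tightness of the Capacity Bound in Theorem~\ref{thm:large}}
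\label{app:tightness}

\citet{FMS18} observed that no nontrivial guarantee is possible when the capacities are constant and the number of constraints is unrestricted.
We show that the additive term remains polynomial in $K$ until the capacities reach the order $\delta^{-2}\log K$.

\begin{theorem}
Fix $\delta\in(0,1/4]$.
For every sufficiently large $K$, there is an instance with two agents and $K$ packing constraints, each of capacity $B=\lfloor\ln K/(300\,\delta^2)\rfloor$, whose $(\delta,\sqrt K)$-core is empty.
\end{theorem}

\begin{proof}
Let $r=\lceil2\sqrt K/\delta\rceil$ and $\beta=1/2-\delta$.
For large $K$, we have $1/\delta\le B\le r$.
The goods are split into two sets $G_1$ and $G_2$ of size $r$, and agent $i$ approves $G_i$.
We first show that there are sets $X_1,\dots,X_K\subseteq G_1$ of size $B$ with the following property:
\begin{equation}
\label{eq:hitting}
\text{every $U\subseteq G_1$ with $|U|\ge\beta r$ has $|U\cap X_k|>(1-\beta)B$ for some $k$.}
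\end{equation}

Fix such a set $U$, and choose an integer $h$ with $(1/2+\delta)B<h\le(1/2+2\delta)B$.
A binomial random variable with parameters $B$ and $\beta$ equals $h$ with probability at least $e^{-B\kappa}/(B+1)$, where $\kappa$ is the relative entropy of $\mathrm{Bernoulli}(h/B)$ with respect to $\mathrm{Bernoulli}(\beta)$ \citep[Theorem~11.1.4]{CT06}.
The inequality $\ln y\le y-1$ gives
\[
\kappa\le\frac{(h/B-\beta)^2}{\beta(1-\beta)}\le\frac{9\delta^2}{3/16}=48\delta^2,
\]
so $e^{-B\kappa}\ge K^{-0.16}$.
Now draw $B$ elements of $G_1$ independently and uniformly at random.
Each lies in $U$ with probability at least $\beta$, and two of them coincide with probability at most $B^2/r$.
Hence a uniformly random subset of $G_1$ of size $B$ has at least $h$ elements in $U$ with probability at least
\[
\frac{K^{-0.16}}{B+1}-\frac{B^2}r\ge K^{-1/4},
\]
where the inequality holds for large $K$.
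If $X_1,\dots,X_K$ are independent such subsets, a union bound over $U$ shows that \eqref{eq:hitting} fails with probability at most $2^r\exp(-K^{3/4})$.
This is less than $1$ for large $K$, so suitable sets exist.

Impose the constraints
\[
|W\cap X_k|+\frac Br\cdot|W\cap G_2|\le B\qquad\text{for }k=1,\dots,K.
\]
All coefficients lie in $[0,1]$, and both $G_1$ and $G_2$ are outcomes.
Suppose that $W$ is in the $(\delta,\sqrt K)$-core.
Since agent $i$ does not block using $G_i$,
\[
|W\cap G_i|\ge\frac{r/2-\sqrt K}{1+\delta}\ge\frac{1-\delta}{1+\delta}\cdot\frac r2\ge\beta r\qquad\text{for }i=1,2.
\]
By \eqref{eq:hitting} with $U=W\cap G_1$, the left-hand side of some constraint exceeds $(1-\beta)B+\beta B=B$.
This contradicts the feasibility of $W$.
\end{proof}

\end{document}
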